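\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\MF}{{\mathcal{MF}}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{conv}{Convention}

\begin{document}

\title{A Siegel--Veech formula on a fixed Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the probability that a given simple closed curve is the core of a flat cylinder for a random quadratic differential on a given Riemann surface. It is a ratio of two Thurston volumes. We deduce a quadratic bound, linear in the dimension and uniform over moduli space, for the mean area-weighted number of cylinders. We also show that a curve of extremal length $E$ is the core of a cylinder with probability at least $e^{-CE}$, where $C$ is an absolute constant. Both estimates have the optimal order.
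\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cylinders on a fixed Riemann surface}
Let $X$ be a Riemann surface of genus $g$ with $n$ punctures, and assume that $d=3g-3+n\geq2$. The holomorphic quadratic differentials $q$ on $X$ of finite area $\|q\|=\int_X|q|$ form a vector space $Q(X)$ of complex dimension $d$. Each $q\neq0$ defines a flat metric with cone points. A \emph{cylinder} of $q$ is a maximal open annulus in $X$ swept out by parallel closed geodesics. A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves. A given curve is the core of at most one cylinder of $q$ \cite{St}.

Let $\MF$ be the space of measured foliations on $X$, including $0$. By the Hubbard--Masur theorem \cite{HM,Ga}, the horizontal foliation $F(q)=|\Im\sqrt q|$ defines a homeomorphism $Q(X)\to\MF$. The extremal length of $F(q)$ is $\Ext_X(F(q))=\|q\|$. Put
\[B_X=\{F\in\MF:\ \Ext_X(F)\leq1\}.\]
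To draw a random differential of area one on $X$, we draw $F\in B_X$ according to the Thurston measure and rescale the corresponding differential. We write $\Prob_X$ and $\E_X$ for the resulting probability and expectation, and we set
\[P_X(\gamma)=\Prob_X(\gamma\text{ is the core of a cylinder of }q).\]

\subsection{Counting cylinders}
For $q$ of area one, let $N_{area}(q,L)$ be the sum of the areas of the cylinders of circumference at most $L$. Almost every $q\in Q(X)$ belongs to the principal stratum $\cQ=\cQ(1^{4g-4+n},-1^n)$, of complex dimension $2d$. By the Siegel--Veech formula \cite{Ve98}, the mean of $N_{area}(q,L)$ for the Masur--Veech probability measure on $\cQ$ equals $\pi c_{area}L^2$. Goujard \cite{Go} expressed $c_{area}$ through ratios of volumes of boundary strata to the volume of $\cQ$.

This constant involves two averages. One integrates over all complex structures $X$, and one sums over all curves $\gamma$. We show that an exact volume formula survives when both $X$ and $\gamma$ are fixed.

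\subsection{Principal results}
Let $\MF_\gamma\subset\MF$ consist of the foliations $F$ with $i(F,\gamma)=0$ which do not have $\gamma$ as a component. This is the space of measured foliations of the punctured surface $X\setminus\gamma$. It has real dimension $2d-2$ and carries its own Thurston measure $\mu_\gamma$, normalized in Convention~\ref{conv:Th}. Put $\Lambda_k=(\pi/2)^k/k!$.

\begin{theorem}\label{th:main}
For every Riemann surface $X$ and every curve $\gamma$,
\begin{equation}\label{eq:main}
P_X(\gamma)=\frac{\mu_\gamma(B_X\cap\MF_\gamma)}{\Lambda_{d-1}}=\frac{\mu_\gamma(B_X\cap\MF_\gamma)}{\mu_\gamma(B_Y)},
\end{equation}
where $Y$ is any complex structure on $X\setminus\gamma$ for which all ends are punctures.
\end{theorem}

The Thurston measure is proportional to the scaling limit of the counting measure on integral multicurves. So $P_X(\gamma)$ is the limit of the ratio of two counts of multicurves in $X\setminus\gamma$, ordered by their extremal lengths in $X$ and in $Y$ respectively.

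We also obtain the law of the size of the cylinder. Suppose that $\gamma$ is the core of a cylinder of $q$ of height $h$, filling a proportion $a$ of the area. The foliation of $q$ in the direction of this cylinder is $F+h\gamma$ with $F\in\MF_\gamma$. Put
\begin{equation}\label{eq:s}
s=1-\frac{\Ext_X(F)}{\Ext_X(F+h\gamma)}.
\end{equation}

\begin{theorem}\label{th:area}
Fix $X$ and $\gamma$, and condition on $\gamma$ being the core of a cylinder. Then $s$ is independent of the projective class of $F$ and has density $(d-1)(1-s)^{d-2}$ on $(0,1)$. For $0\leq p\leq1$,
\begin{equation}\label{eq:area}
(1-p)^{2d-2}\leq\Prob_X(a\geq p\mid\gamma\text{ is a core})\leq(1-p)^{d-1}.
\end{equation}
\end{theorem}

The left side of \eqref{eq:area} is the law $(1-p)^{\dim_\C\cQ-2}$ found for the whole stratum in \cite[Theorem~2]{Go}. It is thus a lower bound for each curve on each Riemann surface.

\begin{theorem}\label{th:count}
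For every $X$ and every $L>0$,
\begin{align}
\E_X N_{area}(q,L)&\leq35\,dL^2+3,\label{eq:up1}\\
\sum_{\Ext_X(\gamma)\leq L^2}P_X(\gamma)&\leq18\,d^2L^2+3d.\label{eq:up2}
\end{align}
Moreover $\E_XN_{area}(q,L)\sim\pi c_{area}L^2$ as $L\to\infty$, for every $X$.
\end{theorem}

The bounds do not involve the systole of $X$. The factor $d$ in \eqref{eq:up1} has the optimal order, since $\pi c_{area}=(d+8)/(6\pi)$ in genus zero \cite{EKZ}.

The volumes in \eqref{eq:main} have dimension $2d-2$, so comparing $\Ext_X$ and $\Ext_Y$ up to a constant would lose a factor exponential in $d$. No such loss takes place.

\begin{theorem}\label{th:low}
There is an absolute constant $C$ such that, for all $g$, $n$, $X$ and $\gamma$,
\[P_X(\gamma)\geq\exp\left(-CEe^{-1/E}\right),\qquad\text{where }E=\Ext_X(\gamma).\]
In particular $P_X(\gamma)\geq e^{-CE}$. Conversely, there are $c>0$ and pairs $(X,\gamma)$ with $E$ arbitrarily large and $P_X(\gamma)\leq e^{-cE}$.
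\end{theorem}

\begin{corollary}\label{cor:closed}
There is an absolute constant $C$ with the following property. On every closed Riemann surface of genus $g\geq2$, a random quadratic differential of area one has, with probability at least $g^{-C}$, a cylinder of circumference at most $C\sqrt{\log g}$ and area at least $1/(6g)$.
\end{corollary}

These results concern averages over $Q(X)$, and hence principal strata. We do not obtain polynomial bounds for each individual differential, which would be a much stronger statement.

\subsection{Historical remarks}
Quadratic bounds for the number of cylinders are due to Masur \cite{Ma90}, and quadratic asymptotics for almost every flat surface to Eskin and Masur \cite{EM}. Vorobets \cite{Vo1} made the bounds explicit, with constants doubly exponential in the complexity. He also found the law of the area of a cylinder in strata of Abelian differentials \cite{Vo2}. Siegel--Veech constants were expressed through volumes in \cite{EMZ,AEZ,Go}. For asymptotics in large genus see \cite{Ag}, and for volumes with many poles see \cite{RZ}. Delecroix, Goujard, Zograf and Zorich \cite{DGZZ} related the constants and volumes of principal strata to Mirzakhani's count of multicurves \cite{Mi}. All these volume formulas are integrated over moduli space.

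The closest earlier work on a fixed Riemann surface is that of Dumas \cite{Du}. He proved that the Hubbard--Masur map takes the K\"ahler form with potential $\|q\|$ to the Thurston form. The same paper contains the consequence, obtained with Mirzakhani, that the volume of $B_X$ does not depend on $X$. See also Miyachi \cite{My} for the link between the Thurston measure and pluripotential theory. Lemmas~\ref{lem:dumas} and~\ref{lem:mass} recall these facts in the form we need. Theorem~\ref{th:main} comes from applying to Dumas's form the classical formula for the flux of a Hamiltonian flow through a hypersurface. The last assertion of Theorem~\ref{th:count} uses the methods of \cite{EM} and \cite{ABEM}, together with our estimate for cylinders of small area.

\subsection{Structure of the paper}
Section~\ref{sect:pre} collects the preliminaries. Theorems~\ref{th:main} and~\ref{th:area} are proved in Section~\ref{sect:comp}, Theorem~\ref{th:count} in Section~\ref{sect:count}, and the lower bound of Theorem~\ref{th:low} in Section~\ref{sect:low}. Section~\ref{sect:ex} proves its sharpness and Corollary~\ref{cor:closed}.

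\section{Preliminaries}\label{sect:pre}

\subsection{Extremal length}
Extremal length is continuous and homogeneous of degree two on $\MF$, and
\begin{equation}\label{eq:GM}
\Ext_X(F)=\sup_{G\in\MF\setminus\{0\}}\frac{i(F,G)^2}{\Ext_X(G)}=\sup_{\alpha}\frac{i(F,\alpha)^2}{\Ext_X(\alpha)},
\end{equation}
where $\alpha$ runs over curves \cite{Ke,GM}. This gives the following Dirichlet principle.

\begin{lemma}\label{lem:dir}
Let $\varrho$ be a Borel conformal metric on $X$ such that, for every curve $\alpha$, all rectifiable representatives of $\alpha$ have $\varrho$-length at least $i(F,\alpha)$. Then $\Ext_X(F)\leq\int_X\varrho^2$.
\end{lemma}

\begin{proof}
By the definition of extremal length, $i(F,\alpha)^2\leq\Ext_X(\alpha)\int\varrho^2$. Apply \eqref{eq:GM}.
\end{proof}

\subsection{Choice of normalization}
The Thurston form on the space of weights of a trivalent train track is $\frac12\sum\dd u_1\wedge\dd u_2$. The sum is over the switches, and $u_1,u_2$ are the weights of the two merging branches, ordered by the orientation of the surface. This form is compatible with splitting, shifting and passing to subtracks \cite{PH}. It therefore defines a piecewise linear $2$-form $\Omega$ on $\MF$, which can be restricted to any piecewise linear family of foliations.

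\begin{conv}\label{conv:Th}
On a space of measured foliations of real dimension $2D$, the Thurston measure is $|\Omega^D|/D!$. We choose the sign of $\Omega$ so that Lemma~\ref{lem:dumas} holds.
\end{conv}

Let $\Omega_\gamma$ be the Thurston form of $\MF_\gamma$. If a track $\tau\subset X\setminus\gamma$ carries $F$, then $\tau\sqcup\gamma$ carries $F+h\gamma$ and has the same switches as $\tau$. Hence
\begin{equation}\label{eq:wall}
\text{the pull-back of $\Omega$ by }(F,h)\mapsto F+h\gamma\text{ is }\Omega_\gamma.
\end{equation}

In the rest of this section $Y$ is a Riemann surface of finite type, possibly disconnected, with $D=\dim_\C Q(Y)\geq1$. Components which are thrice-punctured spheres carry no differential and are ignored. Let $Q^\circ(Y)$ be the set of differentials with simple zeros and with a pole at every puncture. On a component which is a once-punctured torus we only ask that $q\neq0$. On the other components the linear system of quadratic differentials has no base point, so $Q^\circ(Y)$ is a non-empty Zariski open set.

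Let $\kappa\geq0$ be a continuous function on $Y$ such that
\[N_\kappa(q)=\int_Y\kappa|q|\]
is finite on $Q(Y)$. The seminorm $N_\kappa$ is of class $C^2$ on $Q^\circ(Y)$, with Levi form
\begin{equation}\label{eq:levi}
H_\kappa(\psi,\psi')=\int_Y\kappa\,\frac{\psi\,\overline{\psi'}}{4|q|}.
\end{equation}
Indeed, locally uniformly in $q$, the function $1/|q|$ is uniformly integrable near the zeros and $\psi/q$ is bounded near the punctures.

\begin{lemma}[Dumas]\label{lem:dumas}
On $Q^\circ(Y)$ the map $q\mapsto F(q)$ is locally bi-Lipschitz and pulls $\Omega$ back to $\frac i2\partial\bar\partial N_1$. This identity of forms also holds along the hypersurfaces on which a saddle connection is horizontal. The image of $Q(Y)\setminus Q^\circ(Y)$ has Hausdorff dimension at most $2D-2$.
\end{lemma}

\begin{proof}
Triangulate $q$ by saddle connections. The absolute values of the imaginary parts of the periods of the edges are weights on the dual train track, and they represent $F(q)$. So $F(q)$ is locally a piecewise linear function of the imaginary periods. The same is true in any stratum. The last assertion follows, since $Q(Y)\setminus Q^\circ(Y)$ is a finite union of manifolds of real dimension at most $2D-2$, each contained in a stratum.

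For $q\in Q^\circ(Y)$, the derivative of the periods in the direction $\psi$ is given by the periods of $\eta=\psi/(2\sqrt q)$, a holomorphic $1$-form on the orientation double cover. A non-zero holomorphic form has a non-zero imaginary period. So the imaginary periods are local coordinates on $Q^\circ(Y)$. In these coordinates $q\mapsto F(q)$ is piecewise linear and injective, hence locally bi-Lipschitz.

The switches correspond to the triangles, and the sum defining $\Omega$ is the simplicial formula for the cup product. Thus, up to a global sign,
\[\Omega(\psi,\psi')=\int_Y\Im\eta'\wedge\Im\eta=\Im H_1(\psi',\psi),\]
which is the value of $\frac i2\partial\bar\partial N_1$. This is an identity of constant forms on each closed cone of linearity. It therefore holds on the faces of these cones as well.
\end{proof}

\subsection{Volume of the unit ball}
Let $N$ be any norm on $Q(Y)$ which is $C^2$ on $Q^\circ(Y)$. Define on $Q^\circ(Y)$ the measure
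\[\mathfrak m_N=\left(\frac2\pi\right)^De^{-N}\,\frac1{D!}\left(\frac i2\partial\bar\partial N\right)^D.\]

\begin{lemma}\label{lem:mass}
The measure $\mathfrak m_N$ is a probability measure invariant under $q\mapsto e^{i\theta}q$. The variable $N(q)$ has density $t^{D-1}e^{-t}/(D-1)!$ and is independent of the complex line $\C q$.
\end{lemma}

\begin{proof}
The function $\log N$ is continuous and plurisubharmonic away from $0$. Hence $\varpi=\frac i2\partial\bar\partial\log N$ descends to a closed positive current on $\C P^{D-1}$ with continuous local potentials. Its class is $\pi/2$ times the hyperplane class. By \cite{BT}, the measure $\varpi^{D-1}$ has mass $(\pi/2)^{D-1}$ and does not charge proper algebraic subsets. On $Q^\circ(Y)$ we have
\[\frac1{D!}\left(\frac i2\partial\bar\partial N\right)^D=N^D\,\frac{\varpi^{D-1}}{(D-1)!}\wedge\frac i2\,\partial\log N\wedge\bar\partial\log N.\]
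On a complex line with angular coordinate $\varphi$, the last factor is $\dd N\,\dd\varphi/(4N)$. Integrating along the lines proves the lemma.
\end{proof}

By Lemmas~\ref{lem:dumas} and~\ref{lem:mass}, the Thurston volume of $B_Y$ is $\Lambda_D$. For events and functions invariant under scaling, $\Prob_X$ agrees with $\mathfrak m_{N_1}$.

\section{Computation of the probability of a cylinder}\label{sect:comp}

\subsection{Changing the height of a cylinder}
Fix $X$, $\gamma$ and $F\in\MF_\gamma$. For $h>0$, let $q_{F,h}\in Q(X)$ be the differential with horizontal foliation $F+h\gamma$. It has a horizontal cylinder with core $\gamma$ and height $h$. Denote its circumference by $w(h)$, and put
\[A(h)=\Ext_X(F+h\gamma),\qquad h\geq0.\]
After rescaling the surface to area one, the cylinder has circumference, area and modulus
\[\ell=\frac w{\sqrt A},\qquad a=\frac{wh}A,\qquad m=\frac hw=\frac a{\ell^2}.\]
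The definition of extremal length gives $\ell^2\leq\Ext_X(\gamma)$.

\begin{lemma}\label{lem:height}
The function $A$ is convex and differentiable on $(0,\infty)$, with $A'=2w$, and it tends to infinity. The functions $\ell$ and $m$ are non-decreasing in $h$. The parameter $s=1-A(0)/A(h)$ satisfies
\begin{equation}\label{eq:as}
(1-a)^2\leq1-s\leq1-a,\qquad\text{and hence}\qquad s/2\leq a\leq s.
\end{equation}
\end{lemma}

\begin{proof}
Fix $h>0$ and write $w=w(h)$. We claim that for all $k\geq0$,
\begin{equation}\label{eq:two}
\frac{\big(A(h)+(k-h)w\big)^2}{A(h)}\leq A(k)\leq A(h)+(k^2-h^2)\frac wh.
\end{equation}
Let $V$ be the vertical foliation of $q_{F,h}$. Then $\Ext_X(V)=i(F+h\gamma,V)=A(h)$ and $i(\gamma,V)=w$. The left inequality is \eqref{eq:GM} with $G=V$. For the right inequality, multiply both the flat metric and the transverse measure by $k/h$ inside the cylinder. The new transverse measure represents $F+k\gamma$, and Lemma~\ref{lem:dir} applies.

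Both bounds in \eqref{eq:two} have value $A(h)$ and derivative $2w$ at $k=h$, so $A'(h)=2w$. By the left inequality, $\sqrt A$ lies above its tangent lines, whose slopes are $\ell$. Thus $\sqrt A$ is convex and unbounded, and $\ell$ is non-decreasing. By the right inequality, $A$ as a function of $h^2$ lies below its tangent lines, whose slopes are $1/m$. Thus $m$ is non-decreasing. Taking $k=0$ gives \eqref{eq:as}.
\end{proof}

For $F\neq0$, the map $h\mapsto s$ is therefore an increasing bijection from $(0,\infty)$ to $(0,1)$.

\subsection{Computation}
Let $S_\gamma=\{F\in\MF_\gamma:\Ext_X(F)=1\}$. For $U\subset S_\gamma$ put
\[\lambda_\gamma(U)=\frac{\mu_\gamma(\{tF:\ F\in U,\ 0<t\leq1\})}{\Lambda_{d-1}}.\]
Up to rotation and scaling, almost every differential having a cylinder with core $\gamma$ is described by a pair $(F,s)\in S_\gamma\times(0,1)$. Let $\beta$ be the probability measure $(d-1)(1-s)^{d-2}\dd s$ on $(0,1)$.

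\begin{proposition}\label{prop:law}
In the coordinates $(F,s)$, the restriction of $\Prob_X$ to the event that $\gamma$ is the core of a cylinder is $\lambda_\gamma\otimes\beta$.
\end{proposition}

\begin{proof}
Consider the map
\[\Psi:\R/\pi\Z\times\MF_\gamma\times(0,\infty)\to Q(X),\qquad\Psi(\theta,F,h)=e^{2i\theta}q_{F,h}.\]
A differential has at most one cylinder with core $\gamma$, and exactly one rotation makes this cylinder horizontal. By the Hubbard--Masur theorem, $\Psi$ is thus a bijection onto the event considered.

The foliations $F+h\gamma$ form a piecewise linear family of dimension $2d-1$. So the last assertion of Lemma~\ref{lem:dumas} shows that $q_{F,h}\in Q^\circ(X)$ for almost every $(F,h)$. On this open set $\Psi$ is locally Lipschitz, and we may change variables.

Identify $\Omega$ with $\frac i2\partial\bar\partial N_1$. This form is invariant under the rotations $q\mapsto e^{2i\theta}q$, which are generated by the vector field $2iq$. By \eqref{eq:levi},
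\[\Omega(2iq,\psi)=-\frac12\Re\int_X\frac{\bar q\,\psi}{|q|}=-\frac12\,\dd N_1(\psi).\]
Together with \eqref{eq:wall}, this gives
\[\Psi^*\Omega=\Omega_\gamma-\frac12\,\dd\theta\wedge\dd A,\]
where $A=\Ext_X(F+h\gamma)$ is now a function of $F$ and $h$. The form $\Omega_\gamma$ comes from a space of dimension $2d-2$. Therefore only the derivative of $A$ in $h$ contributes to the top exterior power:
\[\frac{|\Psi^*\Omega^d|}{d!}=\frac12\,\frac{\partial A}{\partial h}\,\dd\theta\,\dd h\,\dd\mu_\gamma(F).\]

By Lemma~\ref{lem:height} we can replace $h$ by $A\in(A_0,\infty)$, where $A_0=\Ext_X(F)$. After integration in $\theta$, the measure $\mathfrak m_{N_1}$ becomes
\begin{equation}\label{eq:dens}
\left(\frac2\pi\right)^{d-1}e^{-A}\,\mathbf 1_{A>A_0}\,\dd A\,\dd\mu_\gamma(F).
\end{equation}
By homogeneity, $\dd\mu_\gamma=\Lambda_{d-1}(d-1)A_0^{d-2}\,\dd A_0\,\dd\lambda_\gamma$. Substituting $A_0=(1-s)A$ turns \eqref{eq:dens} into
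\[\frac{A^{d-1}e^{-A}}{(d-1)!}\,\dd A\;\dd\beta(s)\;\dd\lambda_\gamma.\]
Integration in $A$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:area}]
The total mass of $\lambda_\gamma$ is $\mu_\gamma(B_X\cap\MF_\gamma)/\Lambda_{d-1}$. Since $\dim_\C Q(Y)=d-1$, we have $\mu_\gamma(B_Y)=\Lambda_{d-1}$. This proves Theorem~\ref{th:main}.

The first assertion of Theorem~\ref{th:area} is contained in Proposition~\ref{prop:law}. By \eqref{eq:as}, the event $a\geq p$ contains the event $1-s\leq(1-p)^2$ and is contained in the event $1-s\leq1-p$. As $\beta(\{1-s\leq t\})=t^{d-1}$, we get \eqref{eq:area}.
\end{proof}

Integrating \eqref{eq:dens} directly gives the form of Theorem~\ref{th:main} used in Section~\ref{sect:low}:
\begin{equation}\label{eq:gauss}
P_X(\gamma)=\left(\frac2\pi\right)^{d-1}\int_{\MF_\gamma}e^{-\Ext_X(F)}\,\dd\mu_\gamma(F).
\end{equation}

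\section{Counting cylinders}\label{sect:count}

\subsection{Uniform upper bounds}
Cylinders of definite modulus are easy to count, by a standard argument.

\begin{lemma}\label{lem:mod}
A differential $q\in Q(X)$ has at most $d(\pi/x+1)$ cylinders of modulus at least $x$.
\end{lemma}

\begin{proof}
Suppose that two distinct cylinders, of circumferences $w,w'$ and heights $h,h'$, meet at an angle $\varphi$. A closed geodesic of each one crosses the other. Hence $w\sin\varphi\geq h'$ and $w'\sin\varphi\geq h$. If both moduli are at least $x$, then $\sin\varphi\geq x$. Divide the circle of directions into $\lfloor\pi/x\rfloor+1$ arcs of length less than $x$. The cylinders of modulus at least $x$ with directions in one arc are disjoint and have distinct cores. There are at most $d$ of them.
\end{proof}

Proposition~\ref{prop:law} allows us to compare an arbitrary cylinder with one of definite modulus. Let $(\cY,\lambda)$ be the disjoint union of the spaces $(S_\gamma,\lambda_\gamma)$ over all curves $\gamma$. If $f\geq0$ is a function of cylinders, invariant under rotation and scaling, then
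\begin{equation}\label{eq:SV}
\E_X\sum_{\text{cylinders of }q}f=\int_0^1\int_\cY f(y,s)\,\dd\lambda(y)\,\dd\beta(s).
\end{equation}
Note that $\int s\,\dd\beta=1/d$ and $\beta([1/d,1))=(1-1/d)^{d-1}\geq1/e$.

Let $s_0\leq1/d$. If $m(y,s_0)\geq x$, then $m(y,s)\geq x$ for all $s\geq1/d$, by Lemma~\ref{lem:height}. So \eqref{eq:SV} and Lemma~\ref{lem:mod} give
\[\lambda(\{y:\ m(y,s_0)\geq x\})\leq ed\,(\pi/x+1).\]
Now take any $s$ and put $s_0=\min(s,1/d)$. If $\ell(y,s)\leq L$, then $\ell(y,s_0)\leq L$. By \eqref{eq:as} it follows that $m(y,s_0)\geq s_0/(2L^2)$. Therefore
\begin{equation}\label{eq:key}
\lambda(\{y:\ \ell(y,s)\leq L\})\leq ed\left(\frac{2\pi L^2}{\min(s,1/d)}+1\right).
\end{equation}

If $\Ext_X(\gamma)\leq L^2$, then $\ell(y,1/d)\leq L$ for all $y\in S_\gamma$. Since $\lambda(S_\gamma)=P_X(\gamma)$ and $2\pi e<18$, inequality \eqref{eq:key} with $s=1/d$ proves \eqref{eq:up2}.

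Next, we have $a\leq s$ and $s/\min(s,1/d)\leq1+sd$. So \eqref{eq:SV} and \eqref{eq:key} give
\[\E_XN_{area}(q,L)\leq ed\int_0^1\big(2\pi L^2(1+sd)+s\big)\dd\beta(s)=4\pi e\,dL^2+e.\]
This proves \eqref{eq:up1}.

Let $N^\varepsilon_{area}$ be defined as $N_{area}$, but using only the cylinders of area at least $\varepsilon$. If $a<\varepsilon$, then $s<2\varepsilon$. For $\varepsilon\leq1/(2d)$ the same computation gives
\begin{equation}\label{eq:tail}
\E_X\big(N_{area}(q,L)-N^\varepsilon_{area}(q,L)\big)\leq2e\,\varepsilon d^2(2\pi L^2+1).
\end{equation}

\subsection{Asymptotics}
Let $\mu_{MV}$ be the Masur--Veech probability measure on the area one locus $\cQ_1$ of the principal stratum. The flow $g_t=\operatorname{diag}(e^t,e^{-t})$ is mixing for $\mu_{MV}$ \cite{Ma82,Ve86}. The next lemma is the usual thickening argument, cf.~\cite{ABEM}.

\begin{lemma}\label{lem:equi}
The images of $\Prob_X$ in $\cQ_1$ under $g_t$ converge weakly to $\mu_{MV}$ as $t\to+\infty$.
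\end{lemma}

\begin{proof}
It is enough to treat the normalized restriction $\nu$ of $\Prob_X$ to a small relatively compact piece of the unit sphere of $Q^\circ(X)$. The real periods are local coordinates on $Q^\circ(X)$, as in Lemma~\ref{lem:dumas}. So this piece is a transversal to the weak stable leaves, on which the real periods are constant up to scale. The measure $\nu$ is absolutely continuous on this transversal. Move each point by a uniform random amount of size at most $\delta$ along its strong stable leaf and along the flow. The resulting measure $\nu_\delta$ is absolutely continuous with respect to $\mu_{MV}$. By mixing, $g_t\nu_\delta\to\mu_{MV}$.

Following \cite{AGY}, measure a variation $v$ of the periods by $\sup_\sigma|v(\sigma)|/|\sigma|$, where $\sigma$ runs over the saddle connections. For $t\geq0$, the map $g_t$ multiplies an imaginary variation by $e^{-t}$ and each length by at least $e^{-t}$. So it does not expand the strong stable leaves. Hence $g_t\nu_\delta$ is obtained from $g_t\nu$ by displacements of size $O(\delta)$, uniformly in $t\geq0$. Compactly supported continuous functions are uniformly continuous, and we conclude by letting $\delta\to0$.
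\end{proof}

Let $T$ be the triangle with vertices $(0,0)$ and $(\pm1,1)$. Let $f(q)$ be the total area of the cylinders of $q$ which have area at least $\varepsilon$ and holonomy in $\pm T$. These cylinders have modulus at least $\varepsilon/2$, so $f$ is bounded by Lemma~\ref{lem:mod}. It is continuous $\mu_{MV}$-almost everywhere.

The triangle $g_{-t}T$ has height $e^t$ and angle $2\varphi_t$ at the origin, where $\varphi_t=\arctan e^{-2t}$. For any rotation-invariant probability measure $\nu$ we thus have
\[\int N^\varepsilon_{area}(q,e^t)\,\dd\nu\leq\frac{\pi}{2\varphi_t}\int f(g_tq)\,\dd\nu\leq\int N^\varepsilon_{area}(q,e^t/\cos\varphi_t)\,\dd\nu.\]
Apply this to $\Prob_X$ and to $\mu_{MV}$. By Lemma~\ref{lem:equi}, the two means of $N^\varepsilon_{area}(q,L)/L^2$ have the same limit as $L\to\infty$. By the Siegel--Veech formula the second mean does not depend on $L$, and it increases to $\pi c_{area}$ as $\varepsilon\to0$. With \eqref{eq:tail}, this ends the proof of Theorem~\ref{th:count}.

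\section{A lower bound independent of the genus}\label{sect:low}

We bound $\Ext_X$ on $\MF_\gamma$ by a weighted norm $N_\kappa$ on the pinched surface. The integral \eqref{eq:gauss} is then controlled by the mean area near the two new punctures, which we estimate without reference to the rest of the surface.

\subsection{Two consequences of the volume formula}
Let $N=N_\kappa$ with $\kappa\geq1$, on a surface $Y$ as in Section~\ref{sect:pre}. In this section $\E$ is the expectation for $\mathfrak m_N$. For $q\in Q^\circ(Y)$, choose a basis $\psi_1,\dots,\psi_D$ orthonormal for $H_\kappa$ at $q$. For a function $G$ and a linear form $\xi$ on $Q(Y)$, put
\[\Delta G=\sum_j\partial_{\psi_j}\bar\partial_{\psi_j}G,\qquad|\xi|_q^2=\sum_j|\xi(\psi_j)|^2.\]

\begin{lemma}\label{lem:ibp}
If $G$ is a seminorm on $Q(Y)$ of class $C^2$ on $Q^\circ(Y)$, then $\E\,\Delta G=\E\,G$.
\end{lemma}

\begin{proof}
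Let $e_j\geq0$ be the elementary symmetric functions of the eigenvalues of the Levi form of $G$ relative to $H_\kappa$. They depend only on the line $\C q$, and $e_1=\Delta G$. Apply Lemma~\ref{lem:mass} to the norm $N+tG$, with $t\geq0$, and integrate along the lines:
\[\E\Big[(1+tG/N)^{-D}\sum_{j=0}^Dt^je_j\Big]=1.\]
Since $G/N$ is bounded, each $e_j$ is integrable. Differentiating at $t=0$ gives $\E\,e_1=D\,\E(G/N)$. This equals $\E\,G$, because $N$ has mean $D$ and is independent of $G/N$.
\end{proof}

\begin{lemma}\label{lem:var}
Every linear form $\xi$ on $Q(Y)$ satisfies $\E|\xi(q)|^2\leq\frac12\E|\xi|_q^2$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. By \eqref{eq:levi}, $\partial N(\psi)=2H_\kappa(\psi,q)$ and $H_\kappa(q,q)=N/4$. Hence
\[\Delta N=D,\qquad|\partial N|_q^2=N,\qquad\sum_j\xi(\psi_j)\,\overline{\partial N(\psi_j)}=2\xi(q).\]
Put $r=|\xi(q)|^2/N^2$ and $b=|\xi|_q^2/N$. Both depend only on $\C q$, and $r$ is bounded. For $t>0$ consider the norm $G=(N^2+t|\xi(q)|^2)^{1/2}=N\sqrt{1+tr}$. We have
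\[\Delta(G^2)=N(2D+2+tb),\qquad|\partial(G^2)|_q^2\geq4N^3(1+2tr).\]
It follows that
\[\Delta G=\frac{\Delta(G^2)}{2G}-\frac{|\partial(G^2)|_q^2}{4G^3}\leq\frac{D+1+tb/2}{(1+tr)^{1/2}}-\frac{1+2tr}{(1+tr)^{3/2}}.\]
Thus $\E\,\Delta G\leq D+\frac t2\E\big(b-(D+2)r\big)+O(t^2)$, whereas $\E\,G=D+\frac t2D\,\E\,r+O(t^2)$. Lemma~\ref{lem:ibp} gives $(2D+2)\E\,r\leq\E\,b$. By Lemma~\ref{lem:mass} we have $\E|\xi(q)|^2=D(D+1)\E\,r$ and $\E|\xi|_q^2=D\,\E\,b$, which ends the proof.
\end{proof}

\subsection{Comparison with the pinched surface}
Put $E=\Ext_X(\gamma)$ and $M=1/E$. By the Jenkins--Strebel theorem \cite{St}, $X$ is the union of a graph and an open flat cylinder with core $\gamma$, circumference $1$ and height $M$. Cut this cylinder along its middle circle. Give each half a coordinate $z=x+iy$, with $x\in\R/\Z$ and $0<y<M/2$, where $y$ is the distance to the graph. Extend each half to the half-infinite cylinder $y>0$. We obtain a surface $Y$ of finite type, homeomorphic to $X\setminus\gamma$, with $D=d-1$. On the two half-infinite cylinders put
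\[\kappa(y)=\max(1,4y/M)^2,\]
and put $\kappa=1$ on the graph.

\begin{lemma}\label{lem:comp}
For $q\in Q(Y)$, the foliation $F(q)\in\MF_\gamma$ satisfies $\Ext_X(F(q))\leq N_\kappa(q)$.
\end{lemma}

\begin{proof}
Since $\int_0^\infty\dd y/\kappa(y)=M/2$, the map $(x,y)\mapsto\big(x,\int_0^y\dd t/\kappa(t)\big)$ defines a homeomorphism $Y\to X\setminus\gamma$. It is the identity near the graph. Write $q=f\,\dd z^2$, and $F(q)=|\dd u|$ locally. Transport $u$ to $X\setminus\gamma$, and let $\varrho$ be the norm of its gradient there.

As $f=O(e^{-2\pi y})$, the function $\varrho$ is bounded near the middle circle. The transported foliation extends across this circle, which carries no transverse measure, and it represents $F(q)\in\MF_\gamma$. So $\varrho$ satisfies the hypothesis of Lemma~\ref{lem:dir}. Its area is
\[\int_Y\big(\kappa^{-1}u_x^2+\kappa u_y^2\big)\dd x\,\dd y\leq\int_Y\kappa|q|.\qedhere\]
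\end{proof}

By \eqref{eq:gauss}, Lemma~\ref{lem:comp}, and Lemma~\ref{lem:dumas} applied to $Y$,
\[P_X(\gamma)\geq\left(\frac2\pi\right)^D\int_{Q^\circ(Y)}e^{-N_\kappa}\frac1{D!}\left(\frac i2\partial\bar\partial N_1\right)^D=\E\det(H_\kappa^{-1}H_1).\]
Choose the basis $\psi_j$ so that it also diagonalizes $H_1$. Each $\nu_j=\kappa|\psi_j|^2/(4|q|)$ is a probability measure on $Y$. Jensen's inequality gives
\[\log\det(H_\kappa^{-1}H_1)=\sum_j\log\int\kappa^{-1}\dd\nu_j\geq-\sum_j\int\log\kappa\,\dd\nu_j=-\Delta N_{\kappa\log\kappa}.\]
Using Jensen's inequality once more, and then Lemma~\ref{lem:ibp}, we obtain
\begin{equation}\label{eq:ent}
-\log P_X(\gamma)\leq\E\int_Y\kappa\log\kappa\,|q|.
\end{equation}

\subsection{Mean area near the new punctures}
Fix one of the two half-infinite cylinders. On it we have $q=f\,\dd z^2$ with $f=\sum_{k\geq1}a_ke^{2\pi ikz}$. Put
\[\rho(y)=\kappa(y)\,\E\int_0^1|f(x+iy)|\,\dd x.\]

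\begin{lemma}\label{lem:cusp}
There is an absolute constant $C_0$ such that $\rho(y)\leq C_0\,y^{-2}e^{-5y}$ for all $y>0$.
\end{lemma}

\begin{proof}
We first check that $K=\sup_yy^2\rho(y)$ is finite. Let $I(y)=\int_0^1|f(x+iy)|\dd x$. By subharmonicity, $e^{2\pi y}I(y)$ is non-increasing. So $\frac y2e^{\pi y}I(y)\leq\int_0^{y/2}I\leq N(q)$. Hence $y^2\rho(y)\leq2Dy\kappa(y)e^{-\pi y}$, which is bounded.

For $\psi=f_\psi\,\dd z^2$, the $k$-th Fourier coefficient is
\[a_k(\psi)=k\int_{1/k}^{2/k}\int_0^1f_\psi(z)\,e^{-2\pi ikz}\,\dd x\,\dd y.\]
By the Cauchy--Schwarz inequality and \eqref{eq:levi},
\[|a_k|_q^2\leq4e^{8\pi}k^2\int_{1/k}^{2/k}\frac{I(y)}{\kappa(y)}\,\dd y.\]
As $\kappa$ is non-decreasing, Lemma~\ref{lem:var} gives
\[\E|a_k|^2\leq2e^{8\pi}k^2\int_{1/k}^{2/k}\frac{\rho(y)}{\kappa(y)^2}\,\dd y\leq\frac{e^{8\pi}Kk^3}{\kappa(1/k)^2}.\]
We have $\kappa(y)\leq(1+ky)^2\kappa(1/k)$ and $e^{-4\pi ky}\leq e^{-10y}e^{-2ky}$. By Parseval's identity,
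\begin{align*}
\rho(y)^2&\leq\kappa(y)^2\sum_{k\geq1}\E|a_k|^2e^{-4\pi ky}\\
&\leq e^{8\pi}Ke^{-10y}\sum_{k\geq1}k^3(1+ky)^4e^{-2ky}\leq C_0Ky^{-4}e^{-10y},
\end{align*}
with $C_0$ absolute. Multiplying by $y^4$ and taking the supremum gives $K^2\leq C_0K$. So $K\leq C_0$, and substituting this in the last display proves the lemma.
\end{proof}

The function $\log\kappa$ vanishes outside the parts $y>M/4$ of the two cylinders. By \eqref{eq:ent} and Lemma~\ref{lem:cusp},
\[-\log P_X(\gamma)\leq4C_0e^{-5M/4}\int_{M/4}^\infty\log(4y/M)\,\frac{\dd y}{y^2}=\frac{16C_0}{M}e^{-5M/4}\leq16C_0Ee^{-1/E}.\]
This is the lower bound of Theorem~\ref{th:low}.

\section{Examples of application}\label{sect:ex}

\subsection{The sphere punctured at the roots of unity}
Let $X$ be the complement of the $n$-th roots of unity in the Riemann sphere, so that $d=n-3$. For a set $J$ of roots with $2\leq|J|\leq n-2$, let $\gamma_J$ follow the unit circle, passing outside the roots in $J$ and inside the others. We can draw it with bounded length and with an embedded annular neighborhood of width comparable to $1/n$. Hence $\Ext_X(\gamma_J)\leq C_1n$ for an absolute constant $C_1$.

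Distinct partitions of the roots give distinct curves, so there are at least $2^{n-1}-n-1$ such curves. By \eqref{eq:up2}, one of them satisfies $P_X(\gamma_J)=O(n^32^{-n})$. For large $n$ this is at most $\exp(-\Ext_X(\gamma_J)/(2C_1))$. The extremal length of this curve tends to infinity with $n$, by the lower bound just proved. This ends the proof of Theorem~\ref{th:low}.

\subsection{Closed surfaces}
By Buser and Sarnak \cite{BS}, every closed Riemann surface of genus $g\geq2$ contains an essential embedded annulus of modulus at least $1/(C_2\log g)$, with $C_2$ absolute. Its core $\gamma$ satisfies $\Ext_X(\gamma)\leq C_2\log g$. By Theorem~\ref{th:low}, $\gamma$ is the core of a cylinder with probability at least $g^{-CC_2}$. Such a cylinder has circumference at most $\sqrt{C_2\log g}$. Applying \eqref{eq:area} with $p=1/(2d-1)=1/(6g-7)$, we see that its area is at least $1/(6g)$ with conditional probability at least $1/e$. This proves Corollary~\ref{cor:closed}.

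\end{document}
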